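\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dio}{\operatorname{dio}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Irrationality exponents of episturmian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the irrationality exponent of a real number whose base-$b$ expansion is an aperiodic episturmian word equals $1+\limsup n_{j+1}/n_j$, where $(n_j)$ lists the orders of the nonzero Hankel determinants of the word. In particular, it does not depend on $b$.

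We also prove that the irrationality exponent equals the Diophantine exponent of the word whenever the latter is at least $3$, which holds for almost every word of every episturmian subshift. The two exponents are equal for all regular standard episturmian words as well. Thus the $d$-bonacci word gives the irrationality exponent $1+1/(\zeta_d-1)$ in every base, where $\zeta_d$ is the $d$-bonacci constant. The proofs rest on an algebraic independence theorem for Arnoux--Rauzy numbers, which replaces the continued fractions used in the Sturmian case.

\medskip\noindent
{\footnotesize\emph{Keywords}: episturmian word, irrationality exponent, Diophantine exponent, Hankel determinant, algebraic independence}
\end{abstract}

\section{Introduction}
A repetition near the beginning of the base-$b$ expansion of a real number produces a good rational approximation. It is much harder to show that there are no better approximations, since an arbitrary denominator has no evident relation to the base. This has been done for Sturmian expansions by means of continued fractions. The characteristic case follows from the work of Adams and Davison \cite{AD}, and the general case is due to Bugeaud and Kim \cite{BK}. Peltom\"aki \cite{Pel} studied the repetitions in regular episturmian words, deduced lower bounds for the irrationality exponents of the associated numbers, and asked how close these bounds are to the truth. In this paper, we give a formula for the irrationality exponent of every episturmian number and show that the combinatorial lower bound is exact in a wide range of cases.

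\subsection{Episturmian Words}
Write $w^{(+)}$ for the shortest palindrome beginning with $w$. Given an infinite word $\Delta=y_1y_2\dotsm$, let $u_0$ be empty and $u_k=(u_{k-1}y_k)^{(+)}$. The limit of $(u_k)$ is the \emph{standard episturmian word} with \emph{directive word} $\Delta$, and the infinite words having the same factors are called \emph{episturmian} \cite{DJP}. We always assume that $\Delta$ is not eventually constant, which means that these words are aperiodic. The lengths $a_1,a_2,\ldots$ of the maximal runs of equal letters in $\Delta$ are the \emph{partial quotients}.

If every letter occurs infinitely often in $\Delta$, we speak of \emph{Arnoux--Rauzy words}. Over two letters, these are the Sturmian words. If the runs of $\Delta$ go through the alphabet cyclically, the words are \emph{regular}. The standard word $\f_d$ directed by $(12\dotsm d)^\omega$ is the \emph{$d$-bonacci word}, and $\f_3=1213121121312\dotsm$ is the Tribonacci word.

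We call an aperiodic word \emph{quasi-episturmian} if it has the form $W\varphi(\s)$, where $W$ is a finite word, $\varphi$ is a nonerasing morphism, and $\s$ is an Arnoux--Rauzy word. Every episturmian word is quasi-episturmian, whatever distinct digits are used for its letters.

\subsection{Diophantine Exponents and Hankel Determinants}
Throughout, $b\ge2$ is an integer and $\x=x_1x_2\dotsm$ is a word over $\{0,\ldots,b-1\}$. Put $\xi_{\x,b}=\sum_{n\ge1}x_nb^{-n}$. The \emph{irrationality exponent} $\mu(\xi)$ is the supremum of the $\lambda$ for which $|\xi-r/q|<|q|^{-\lambda}$ has integer solutions with $|q|$ arbitrarily large. The \emph{Diophantine exponent} $\dio(\x)$ is the supremum of the $\lambda$ for which $\x$ has arbitrarily long prefixes $UV^e$, with $e$ rational, such that $|UV^e|\ge\lambda|UV|$. Comparing $\x$ with $UV^\omega$ gives
\begin{equation}\label{eq:lower}
  \mu(\xi_{\x,b})\ge\dio(\x)
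\end{equation}
for aperiodic $\x$, and equality holds for Sturmian words \cite{BK}. If $\x$ has at most $Kn$ factors of each large length $n$, then Adamczewski and Bugeaud \cite{AB11} proved that $\mu(\xi_{\x,b})\le(2K+1)^3(\dio(\x)+1)$.

Peltom\"aki found a regular episturmian word with $\dio(\x)<2$, so \eqref{eq:lower} can be strict. He left open whether equality holds for regular words with $\limsup a_k\ge3$, expected the inequality to be strict, and asked for a better upper bound \cite[Sect.~7--8]{Pel}. Transcendence measures for $d$-bonacci numbers have been studied recently \cite{Ng}, but as far as we know the irrationality exponent was unknown even for the Tribonacci word.

Another approach uses the Hankel determinants $H_n(\x)=\det(x_{i+j-1})_{1\le i,j\le n}$. Bugeaud \cite{Bu} used them to prove that the Thue--Morse numbers have irrationality exponent $2$. Further results for series satisfying a Mahler equation in one variable are in \cite{Ba,BHWY}. No such equation is available here: there are uncountably many episturmian words.

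\subsection{Main Results}
\begin{theorem}\label{thm:hankel}
Let $\x$ be quasi-episturmian, and let $n_1<n_2<\dotsb$ be the integers $n$ such that $H_n(\x)\ne0$. Then
\[
  \mu(\xi_{\x,b})=1+\limsup_{j\to\infty}\frac{n_{j+1}}{n_j}.
\]
In particular, $\mu(\xi_{\x,b})$ does not depend on $b$.
\end{theorem}

\begin{theorem}\label{thm:three}
If $\x$ is quasi-episturmian, then $\dio(\x)\le\mu(\xi_{\x,b})\le\max\{3,\dio(\x)\}$.
\end{theorem}

\begin{corollary}\label{cor:equal}
Consider the subshift of episturmian words with directive word $\Delta$. The equality $\mu(\xi_{\x,b})=\dio(\x)$ holds
\begin{enumerate}[(i)]
\item for every word of the subshift if $\limsup a_k\ge8$;
\item for the standard word if $\limsup a_k\ge2$;
\item for almost every word with respect to any ergodic invariant probability measure, with no condition on $\Delta$.
\end{enumerate}
\end{corollary}

The next theorem goes below the threshold $3$ and gives exact values arbitrarily close to $2$. Let $\zeta_d$ be the positive root of $T^d-T^{d-1}-\dotsb-T-1$.

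\begin{theorem}\label{thm:standard}
If $\x$ is a regular standard episturmian word, then $\mu(\xi_{\x,b})=\dio(\x)$. For the $d$-bonacci word, this number equals $1+1/(\zeta_d-1)$. For the Tribonacci word, it is $2.1914\ldots$
\end{theorem}

For regular words, $\dio(\x)$ can be computed from the formulas of \cite{Pel}. The arithmetic input to our proofs is the following result.

\begin{theorem}\label{thm:independence}
Every Arnoux--Rauzy subshift over $d\ge3$ digits with bounded partial quotients contains $d$ words $\mathbf w_1,\ldots,\mathbf w_d$ such that $\xi_{\mathbf w_1,b},\ldots,\xi_{\mathbf w_d,b}$ are algebraically independent over $\Q$.
\end{theorem}

Let us outline the method. At each scale, the word $\x$ is built from $d$ blocks. Their values and lengths give a point with $2d$ coordinates, and we show in Section~\ref{sec:ai} that these points escape every fixed hypersurface when $d\ge3$. It follows (Section~\ref{sec:formal}) that unusually good rational approximations come from rational functions in $2d$ independent variables. We can then differentiate these functions (Section~\ref{sec:three}) and use their Newton polytopes (Section~\ref{sec:bonacci}).

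The auxiliary polynomial in Section~\ref{sec:ai} is in the tradition of Mahler's method. See \cite{AF} for the use of Zariski closures of orbits in that method and \cite{BL} for its application to Sturmian numbers. The idea of taking a large degree in auxiliary variables, used in Section~\ref{sec:formal}, goes back to Chudnovsky's graded Pad\'e approximations \cite{Ch}.

\section{Preliminaries from Combinatorics on Words}
For a letter $y$, let $\sigma_y$ be the morphism fixing $y$ and mapping every other letter $i$ to $iy$. Put $\tau_k=\sigma_{y_1}\circ\dotsm\circ\sigma_{y_k}$, and let $\widetilde w$ denote the reversal of $w$. We use the following standard facts. See \cite{JP} for the first two and \cite{Tree} for the third.
\begin{enumerate}
\item[(E1)] We have $u_{k+1}=u_k\tau_k(y_{k+1})$, $u_k\tau_k(i)=\widetilde{\tau_k(i)}u_k$, and $|\tau_k(i)|\le|u_k|+1$.
\item[(E2)] An episturmian word directed by $\Delta$ equals $w\tau_k(\s_k)$, where $w$ is a suffix of $u_k$ and $\s_k$ is episturmian with directive word $y_{k+1}y_{k+2}\dotsm$. For the standard word, we may take $w=u_k$ and $\s_k$ standard.
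\item[(E3)] For a factor $w$ of an Arnoux--Rauzy word, the bipartite graph whose edges are the pairs of letters $(i,j)$ such that $iwj$ is a factor is a tree.
\end{enumerate}
Taking $k$ large in (E2) shows that episturmian words are quasi-episturmian.

From now on, $\x=W\varphi(\s)$ is quasi-episturmian, and $\s$ is an Arnoux--Rauzy word over $\{1,\ldots,d\}$ directed by $\Delta$. By (E2), we have $\x=W_k\,\varphi\tau_k(\s_k)$ with $|W_k|\le|W\varphi(u_k)|$. Set
\[
 \ell_{k,i}=|\varphi\tau_k(i)|,\qquad \ell_k=(\ell_{k,1},\ldots,\ell_{k,d}),\qquad
 \ell_k^-=\min_i\ell_{k,i},\qquad L_k=\max\{|W_k|,\ell_{k,1},\ldots,\ell_{k,d}\}.
\]
The vector $\ell_k$ is obtained from $\ell_{k-1}$ by adding its $y_k$th entry to all other entries. Hence $\ell_k^-=\ell_{k,y_k}=\ell_{k-1,y_k}$, and $(\ell_k^-)$ is nondecreasing and unbounded. By (E1),
\begin{equation}\label{eq:power}
 \varphi(u_k\tau_k(i)^a)\ \text{has period $\ell_{k,i}$ and length at least $(a+1)\ell_{k,i}-O(1)$.}
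\end{equation}

\begin{lemma}\label{lem:sqrt}
We have $\dio(\x)\ge(1+\limsup a_k)^{1/2}$.
\end{lemma}
\begin{proof}
Suppose that $y_{k+1}=\dotsb=y_{k+a}=y$, and put $u=u_{k+a}=u_k\tau_k(y)^a$ and $\ell=\ell_{k,y}$. By (E1) and (E2), the word $\s$ is a suffix of a word that begins with $u$ and in which consecutive occurrences of $u$ start at most $|u|+1$ positions apart. So $\varphi(u)$ occurs in $\x$ after a prefix, say of length $n$, that has period $\ell$ apart from $O(1)$ letters at its ends. By \eqref{eq:power}, these two repetitions give the ratios $n/\ell$ and $(n+(a+1)\ell)/(n+\ell)$, up to errors that are negligible as $k\to\infty$. One of the ratios is at least $\sqrt{a+1}$.
\end{proof}

\begin{lemma}\label{lem:lengths}
If the partial quotients are bounded, then there is a constant $C$ such that $L_k\le C\ell_k^-$, $L_{k+1}\le CL_k$, and $j\ell_k^-\le C\ell_{k+j}^-$ for all $j,k\ge1$.
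\end{lemma}
\begin{proof}
Let $U_k=|\varphi(u_k)|=\ell_1^-+\dotsb+\ell_k^-$. By induction, $L_k\le U_k+O(1)$ and $\ell_{k,i}+\ell_{k,i'}\ge U_k$ for $i\ne i'$. If $y_k\ne y_{k-1}$, then $2\ell_k^-\ge\ell_{k-1,y_k}+\ell_{k-1,y_{k-1}}\ge U_{k-1}$. As $\ell_k^-$ is constant along a run of $\Delta$, we get $U_k=O(\ell_k^-)$. The claims follow because $\ell_{k+1}^-\le L_k$ and $U_{k+j}\ge j\ell_k^-$.
\end{proof}

Let $[w]\in\Z^d$ be the vector counting the letters of $w$. The incidence matrix $M_y$ of $\sigma_y$ acts on $\gamma\in\Z^d$ by replacing $\gamma_y$ by $\sum_i\gamma_i$. Call a finite word \emph{complete} if it contains all $d$ letters. The next argument is related to Andrieu's proof of the rational independence of letter frequencies \cite{An}.

\begin{lemma}\label{lem:sign}
Let $\gamma\in\Z^d$ be nonzero. If $i_1\dotsm i_n$ is a product of sufficiently many complete words, in terms of $\gamma$ only, then the entries of $M_{i_1}\dotsm M_{i_n}\gamma$ are all positive or all negative. Consequently, $|\langle\gamma,\ell_k\rangle|\to\infty$.
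\end{lemma}
\begin{proof}
Put $g_i=\sum_{j\ne i}\gamma_j$. Then $g\ne0$, and $M_y$ adds $g_y$ to the other entries of $g$. Write $g_i=c_i-c_0$. The action of $M_y$ is realized by replacing $(c_y,c_0)$ by $(c_0,2c_0-c_y)$. While $g$ has entries of both signs, $c_0$ lies strictly between the least and the greatest of $c_1,\ldots,c_d$. If this persists through a complete word, then all of $c_1,\ldots,c_d$ move into the interior of their original range, and the integer $\max g-\min g$ decreases.

So, up to a change of sign, $g$ is nonnegative after a bounded number of complete words. From then on $\sum\gamma_i=\sum g_i/(d-1)>0$, and one more complete word makes $\gamma$ positive. The last claim follows from $\langle\gamma,\ell_k\rangle=\langle M_{y_{j+1}}\dotsm M_{y_k}\gamma,\ell_j\rangle$, where we may let $j\to\infty$ with $k$.
\end{proof}

\section{Algebraic Independence}\label{sec:ai}
In this section, the partial quotients are bounded. The word $\tau_k(i)$ is a prefix of $\tau_{k+1}(i)$, and the limit $\mathbf w_i$ belongs to the subshift of $\s$. Put $\eta_i=\xi_{\varphi(\mathbf w_i),b}$. We prove the following form of Theorem~\ref{thm:independence}.

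\begin{theorem}\label{thm:eta}
If $d\ge3$, then $\eta_1,\ldots,\eta_d$ are algebraically independent over $\Q$.
\end{theorem}

Let $\Omega=\C^d\times(\C^*)^d$ with coordinates $(p,z)$. Define $P_k=(p^{[k]},z^{[k]})\in\Omega$ by
\begin{equation}\label{eq:point}
 p^{[k]}_i=\sum_{j=1}^{n}w_jb^{-j},\qquad z^{[k]}_i=b^{-n},\qquad\text{where }\varphi\tau_k(i)=w_1\dotsm w_n.
\end{equation}
Then $|p^{[k]}_i-\eta_i|\le b^{-\ell_k^-}$. Moreover $P_k=\rho_{y_k}(P_{k-1})$, where $\rho_y$ is the automorphism of $\Omega$ that fixes $p_y,z_y$ and maps
\[
 (p_i,z_i)\mapsto(p_i+z_ip_y,\ z_iz_y)\qquad(i\ne y).
\]
This map is linear in $p$ with determinant $1$. Put $v=v(z)=(1-z_1,\ldots,1-z_d)$. The map $\rho_y$ preserves the locus $p=v(z)$, so it commutes with the \emph{translations} $p\mapsto p+cv$.

At $P_0$, the vector $p$ is not proportional to $v$. Otherwise all words $\varphi(i)^\omega$ would have the same value, hence be equal, and $\x$ would be ultimately periodic. Therefore $p$ is not proportional to $v$ at any $P_k$.

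\subsection{Invariant Subvarieties}
Fix a composition $\rho$ of the maps $\rho_y$ along a complete word. It also acts on $m$ vectors $p^{(1)},\ldots,p^{(m)}$ sharing the same $z$. Call a nonzero $H\in\C[z^{\pm1}][p^{(1)},\ldots,p^{(m)}]$ \emph{semi-invariant} if $H\circ\rho=cz^\gamma H$ for some $c$ and $\gamma$, and \emph{invariant} if $H\circ\rho=H$.

\begin{lemma}\label{lem:normalize}
A semi-invariant becomes invariant after division by a monomial in $z$. An invariant contains no negative powers of the $z_i$.
\end{lemma}
\begin{proof}
We have $z^\gamma\circ\rho=z^{M\gamma}$, where $M$ is a product of the matrices $M_y$ along a complete word. Declare $\gamma\succ0$ if $M^j\gamma$ has positive entries for large $j$. By Lemma~\ref{lem:sign}, this is a total group order on $\Z^d$. It is preserved by $M$, and nonzero vectors with nonnegative entries are $\succ0$. The same lemma shows that $M$ fixes no nonzero vector.

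Let $H_0z^{\gamma_0}$, with $H_0$ free of $z$, be the lowest term of $H$. The matrix by which $\rho$ acts on $p$ is polynomial in $z$ and is the identity at $z=0$. So the lowest term of $H\circ\rho$ is $H_0z^{M\gamma_0}$. If $H\circ\rho=cz^\gamma H$, then $c=1$ and $M\gamma_0=\gamma_0+\gamma$, so $z^{-\gamma_0}H$ is invariant. If $H$ is invariant, then $\gamma_0=0$. All exponents in $H$ are then $\succeq0$, and $H=H\circ\rho^j$ has nonnegative exponents for large $j$.
\end{proof}

\begin{lemma}\label{lem:invariants}
Let $1\le m\le d-2$. If an invariant $H$ is homogeneous in each vector $p^{(j)}$ and is unchanged by each translation $p^{(j)}\mapsto p^{(j)}+cv$, then $H$ is constant.
\end{lemma}
\begin{proof}
Let $T$ be the total degree of $H$ in the vectors and $E$ its total degree in $z$. Replacing $H$ by a power, we may assume that $d-1$ divides $T$. We bound $E$ from both sides.

Let $\iota(p,z)=(p/z,1/z)$, taken coordinatewise. The points $\iota\rho_y(p,z)=(p',z')$ and $\rho_y\iota(p,z)=(p'',z')$ have the same second component, and a direct computation gives $z_yp'=p''+p_yv(z')$. For a translation invariant $G$ that is homogeneous of degree $T$ in the vectors, put
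\[
 G^*=(z_1\dotsm z_d)^{T/(d-1)}\,(G\circ\iota).
\]
Since $\rho_y$ multiplies $z_1\dotsm z_d$ by $z_y^{d-1}$, we obtain $G^*\circ\rho_y=(G\circ\rho_y)^*$. Thus $H^*$ is invariant and contains no negative powers. Consider a monomial of $H$ having degree $\gamma_i$ in $z_i$ and degree $\alpha_i$ in the $i$th coordinates of the vectors. We have shown that $\alpha_i+\gamma_i\le T/(d-1)$. Summing over $i$ gives $E\le T/(d-1)$.

Some vector $p$ has degree $t\ge T/m$ in $H$. Regard $H$ as a polynomial in $p$ and $v$, the other vectors being parameters. Translation invariance and homogeneity give
\[
 H(p,v+cp)=(-c)^{-t}H(v,v+cp).
\]
The left side is a nonzero polynomial in $c$, and the right side has degree at most $E-t$ in $c$. Hence $T/m\le E\le T/(d-1)$, which forces $T=E=0$.
\end{proof}

\begin{proposition}\label{prp:subvariety}
Let $d\ge3$, and let $\Y\subseteq\Omega$ be an irreducible closed subvariety with $\rho(\Y)=\Y$. Suppose that $z_1,\ldots,z_d$ are algebraically independent on $\Y$ and that $p$ is not everywhere proportional to $v$ on $\Y$. Then $\Y=\Omega$.
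\end{proposition}
\begin{proof}
Suppose that $\Y\ne\Omega$. Let $\Y_1$ and $\Y_2$ be the Zariski closures of the sets of points $(p+cv,z)$ and $(c'p+cv,z)$ respectively, where $(p,z)\in\Y$ and $c,c'\in\C$. Both are irreducible and $\rho$-invariant. The dimension increases by at most $1$ at each inclusion in $\Y\subseteq\Y_1\subseteq\Y_2$.

\textbf{Case A.} Assume that $\Y_2=\Omega$. Then $\Y$ or $\Y_1$ is a hypersurface. Its equation is semi-invariant and involves $p$. Taking a homogeneous component and applying Lemma~\ref{lem:normalize}, we get a homogeneous invariant $H$ of positive degree in $p$. The derivation $\partial=\sum v_i\,\partial/\partial p_i$ commutes with $\rho$. The last nonzero polynomial $\partial^jH$ is translation invariant, hence constant by Lemma~\ref{lem:invariants}. So $j\ge1$. But then $\partial^jH$ vanishes at $z=(1,\ldots,1)$, a contradiction.

\textbf{Case B.} Assume that $\Y_2\ne\Omega$. Its fiber over a general $z$ is a cone of some dimension $n$ with $2\le n\le d-1$. Put $m=d-n$, and consider the Zariski closure of the set of tuples
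\[
 \Bigl(p^{(1)},\ldots,p^{(m-1)},\ p+\sum_{j<m}c_jp^{(j)},\ z\Bigr),\qquad (p,z)\in\Y_2,\quad p^{(j)}\in\C^d,\quad c_j\in\C.
\]
A general subspace of dimension $m-1$ meets the cone only at $0$, so its sum with the cone has dimension $d-1$. The closure is therefore an irreducible hypersurface whose equation involves $p^{(m)}$. It is preserved by $\rho$ and by scaling or translating any one vector. After normalization by Lemma~\ref{lem:normalize}, its equation contradicts Lemma~\ref{lem:invariants}.
\end{proof}

\subsection{The Zariski Closure of the Points $P_k$}
\begin{lemma}\label{lem:dominant}
Let $G=\sum_\gamma c_\gamma(p)z^\gamma\in\Q[p,z^{\pm1}]$ be nonzero. If $c_\gamma(\eta)\ne0$ for every nonzero $c_\gamma$, then $G(P_k)\ne0$ for all large $k$.
\end{lemma}
\begin{proof}
The coefficients converge to nonzero limits. By Lemma~\ref{lem:sign}, the largest of the monomials $b^{-\langle\gamma,\ell_k\rangle}$ exceeds the others by a factor tending to infinity.
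\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Suppose that $\Q(\eta)$ has transcendence degree $e<d$. The points $P_k$ are rational. So Lemma~\ref{lem:dominant} shows that the $z_i$ and some $e$ of the $p_i$ are algebraically independent on the Zariski closure of any infinite set of these points.

We claim that for each $I\subseteq\{1,\ldots,d\}$ of size $e+1$, some nonzero polynomial in $(p_i)_{i\in I}$ and $z$ vanishes at $P_k$ for all large $k$. Choose $c$ such that, for all $D\ge1$, the monomials in $\eta$ of degree at most $dD$ span a $\Q$-space of dimension at most $cD^e$. By Lemma~\ref{lem:lengths}, we can choose integers $K$, $D$, and $j$, in this order, such that
\[
 K\ell_k^-\ge3dL_k,\qquad D>cK^d,\qquad \ell_{k+j}^-\ge KD\ell_k^-\qquad\text{for all }k\ge1.
\]
We have $p^{[k]}=B(z^{[k]})p^{[k+j]}$, where $B\in\mathrm{SL}_d(\Z[z])$ depends only on $y_{k+1}\dotsm y_{k+j}$. For each of these finitely many matrices, choose a nonzero integer polynomial $G_B$ in $(p_i)_{i\in I}$ and $z$, of degree less than $D$ in each variable, such that $G_B(B(z)\eta,z)$ has no terms of total degree less than $KD$. This is possible because there are $D^{e+1+d}$ unknowns and at most $cD^e(KD)^d$ rational linear equations.

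For the matrix $B$ belonging to $k$, we get $G_B(P_k)=O(b^{-KD\ell_k^-})=O(b^{-3dDL_k})$. On the other hand, $b^{2dDL_k}G_B(P_k)$ is an integer. Hence $G_B(P_k)=0$ for large $k$, and the product of the $G_B$ proves the claim.

The Zariski closure of $\{P_k:k\ge k_0\}$ is independent of $k_0$ once $k_0$ is large. Each of its irreducible components contains infinitely many of the points, so it has dimension exactly $d+e$ by the preceding paragraphs. Moreover, any infinite set of the points in a component is dense in it. Thus, for large $k$, the point $P_k$ lies in a unique component $\mathcal Z_k$, and the triple $(\mathcal Z_{k-1},y_k,\mathcal Z_k)$ recurs infinitely often. By density, $\rho_{y_k}(\mathcal Z_{k-1})=\mathcal Z_k$.

Choose large $k<k'$ with $\mathcal Z_k=\mathcal Z_{k'}$ and $y_{k+1}\dotsm y_{k'}$ complete. Proposition~\ref{prp:subvariety} gives $\mathcal Z_k=\Omega$, contrary to $e<d$.
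\end{proof}

\begin{corollary}\label{cor:generic}
Let $d\ge2$. If $G\in\Q[p,z^{\pm1}]$ is nonzero and homogeneous in $p$, then $G(P_k)\ne0$ for all large $k$.
\end{corollary}
\begin{proof}
For $d\ge3$, combine Theorem~\ref{thm:eta} and Lemma~\ref{lem:dominant}. For $d=2$, the polynomial $p_1v_2-p_2v_1$ is invariant under both maps $\rho_y$ and is nonzero at $P_0$. Letting $k\to\infty$ shows that $\eta_1-\eta_2$ is a nonzero rational. The number $\eta_2$ has an aperiodic expansion with $O(n)$ factors of length $n$, so it is transcendental \cite{AB07}. Hence $\eta_1/\eta_2$ is transcendental, and Lemma~\ref{lem:dominant} applies.
\end{proof}

\section{Formal Approximants and Hankel Determinants}\label{sec:formal}
We treat two settings at once. In the first, $\beta=b$ and $\mathcal O=\Z\subset\mathbb R$. In the second, $\beta$ is an indeterminate and $\mathcal O=\Q[\beta]\subset\Q((1/\beta))$, with absolute value $|f|=b^{\deg f}$. In both, $|\beta|=b$ and the nonzero elements of $\mathcal O$ have absolute value at least $1$. Let $\xi=\sum x_n\beta^{-n}$, and define $\mu(\xi)\ge2$ as before using $q,r\in\mathcal O$. The inequality $\mu(\xi)\ge\dio(\x)$ holds in both settings.

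Assume that the partial quotients are bounded, and define $P_k$ by \eqref{eq:point} with $\beta$ in place of $b$. Corollary~\ref{cor:generic} remains true in the second setting, as we may substitute $b$ for $\beta$.

Let $\Lambda=\Q[p,z^{\pm1}]$. For $\omega\in\mathbb R_{>0}^d$, the \emph{$\omega$-weight} of a monomial $p^\alpha z^\gamma$ is $\langle\gamma,\omega\rangle$. The weights of a polynomial or a series are those of its monomials. The \emph{series of a word} $s_1s_2\dotsm$ is
\[
 \sum_{n\ge1}p_{s_n}z^{[s_1\dotsm s_{n-1}]}.
\]
Let $F_k$ be the series of $\s_k$. The factorization $\x=W_k\varphi\tau_k(\s_k)$ gives
\begin{equation}\label{eq:value}
 \beta^{|W_k|}\xi-F_k(P_k)\in\mathcal O.
\end{equation}

\begin{definition}\label{def:formal}
A real number $\lambda>2$ is a \emph{formal exponent} if, for every $\eps>0$, there are coprime nonzero $Q,R\in\Lambda$, homogeneous in $p$ of some degrees $t$ and $t+1$, with the following property. For infinitely many $k$, there is $N\ge(t+2)L_k/\eps$ such that the $\ell_k$-weights of $Q$ and $R$ lie in $[0,N]$ and those of $QF_k-R$ are at least $\lambda N$.
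\end{definition}

This definition does not involve $\beta$.

\begin{proposition}\label{prp:lift}
In both settings, $\mu(\xi)$ is the supremum of the set consisting of $2$ and the formal exponents.
\end{proposition}
\begin{proof}
Let $\lambda$ be a formal exponent, and take $Q,R$ as in the definition, with integer coefficients. The series $QF_k-R$ is the part of $QF_k$ of weight at least $\lambda N$, so its value at $P_k$ is $O(b^{-\lambda N})$. Multiplication by $\beta^{\lfloor N\rfloor+(t+1)L_k}$ takes $Q(P_k)$ and $R(P_k)$ into $\mathcal O$, and $Q(P_k)\ne0$ for large $k$ by Corollary~\ref{cor:generic}. Using \eqref{eq:value}, we obtain $q,r\in\mathcal O$ with $0<|q|=O(b^{(1+\eps)N})$ and $|q\xi-r|=O(b^{(1+\eps-\lambda)N})$. Since $\xi$ is irrational and $\eps$ is arbitrary, $\mu(\xi)\ge\lambda$.

Conversely, let $2<\lambda<\lambda'<\mu(\xi)$ and $\eps>0$. We construct $Q,R$ as in Definition~\ref{def:formal}. Choose $0<\delta<\min\{\eps,1/3\}$ with $\lambda'-2\delta\ge\lambda(1+9\delta)$. Let $m_t$ be the number of monomials of degree $t$ in $p$, and fix $t$ with $m_{t+1}<(1+\delta)m_t$.

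There are $q,r\in\mathcal O$ with $|q|=b^n$ arbitrarily large and $|q\xi-r|<b^{(1-\lambda')n}$. For each of them, let $k$ be the largest integer with $(t+2)L_k\le\delta n$. By Lemma~\ref{lem:lengths}, we can pass to a subsequence along which $\ell_k/n$ converges to some $\omega\in(0,\delta]^d$ and $\s_k$ converges to some word. Let $F$ be the series of this word. Until further notice, weights are $\omega$-weights. Put
\[
 A=\lambda'-1-3\delta,\qquad B=1+2\delta.
\]
Let $\mathcal V$ be the space of pairs $(Q,R)\in\Lambda^2$, homogeneous in $p$ of degrees $t$ and $t+1$, with weights in $[0,A]$, such that $QF-R$ has weights at least $A+B$.

\textbf{Step 1. All pairs in $\mathcal V$ are proportional.} Let $\xi_k=F_k(P_k)$. By \eqref{eq:value}, there is $r'\in\mathcal O$ with $|q\xi_k-r'|\le b^{(1-\lambda'+\delta)n}$. Fix $(Q,R)\in\mathcal V$ with integer coefficients, and evaluate at $P_k$. Then $|Q|\le b^{o(n)}$ and $|Q\xi_k-R|\le b^{-(A+B)n+o(n)}$. Consider
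\[
 qR-r'Q=Q(q\xi_k-r')-q(Q\xi_k-R).
\]
A power of $\beta$ with exponent $(A+\delta)n+o(n)$ takes the left side into $\mathcal O$, while the right side has absolute value at most $b^{-(A+2\delta)n+o(n)}$. So $qR(P_k)=r'Q(P_k)$ for large $n$. If $(Q',R')$ is another pair in $\mathcal V$, then $QR'-Q'R$ vanishes at infinitely many $P_k$. It is zero by Corollary~\ref{cor:generic}.

\textbf{Step 2. The space $\mathcal V$ is large.} Let $\mathcal V_G$ be the subspace in which the exponents of $z_1,\ldots,z_{d-1}$ in $Q$ lie in $\{0,\ldots,G-1\}$. Once these exponents are fixed, the number of exponents of $z_d$ giving a weight in an interval of length $l$ lies between $(l-\delta)/\omega_d$ and $(l+\delta)/\omega_d$. The only condition on $Q$ is that $QF$ have no weights in $(A,A+B)$, and this involves a fixed finite part of $F$. Put $\kappa=m_tG^{d-1}/\omega_d$. Counting unknowns and equations, we get for large $G$ that
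\begin{equation}\label{eq:dimension}
 \dim\mathcal V_G\ge\bigl(A-\delta-(1+\delta)(B+\delta)\bigr)\kappa\ge(A-1-6\delta)\kappa>0.
\end{equation}

\textbf{Step 3. Removing the common factor.} The ring $\Lambda$ is factorial. So there are coprime $Q_0,R_0$, homogeneous in $p$ of degrees $t_0\le t$ and $t_0+1$, such that every pair in $\mathcal V$ has the form $(EQ_0,ER_0)$ with $E\in\Lambda$. Since $F$ has least weight $0$, the two entries of a nonzero pair in $\mathcal V$ have the same least weight. We normalize by a monomial so that $Q_0$ and $R_0$ have least weight $0$.

Let $A_0$ be the greatest weight in $Q_0$ and $R_0$, and let $M_0\le\infty$ be the least weight of $Q_0F-R_0$. The weights of $E$ lie between $\max\{0,A+B-M_0\}$ and $A-A_0$. For pairs in $\mathcal V_G$, each of the first $d-1$ exponents in $E$ lies in a fixed set of at most $G$ integers. Therefore
\[
 \dim\mathcal V_G\le\bigl(A-A_0-\max\{0,A+B-M_0\}+\delta\bigr)\kappa.
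\]
Comparison with \eqref{eq:dimension} gives $A_0\le1+7\delta$ and $M_0-A_0\ge\lambda'-1-8\delta$.

Multiply $(Q_0,R_0)$ by a positive power of $z_d$ so that its greatest weight lies in $(1+7\delta,1+8\delta]$. The new pair $(Q,R)$ has positive weights, and the weights of $QF-R$ exceed $\lambda'-\delta$. Put $N=(1+9\delta)n$. For large $n$, the $\ell_k$-weights of $Q$ and $R$ lie in $[0,N]$, and those of $QF_k-R$ are at least $(\lambda'-2\delta)n\ge\lambda N$. Finally $(t_0+2)L_k\le\eps N$. Thus $\lambda$ is a formal exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
The exponent $\mu(\xi)$ is the same in the two settings. This follows from Proposition~\ref{prp:lift} if the partial quotients are bounded, and otherwise both exponents are infinite by Lemma~\ref{lem:sqrt}. In the second setting, it is classical that the $n_j$ are the degrees of the denominators of the continued fraction convergents $r_j/q_j$ of $\xi$ and that $|\xi-r_j/q_j|=b^{-n_j-n_{j+1}}$ \cite[Ch.~2]{NS}. The convergents are the best approximations, so $\mu(\xi)=1+\limsup n_{j+1}/n_j$.
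\end{proof}

\section{Irrationality Exponents and Diophantine Exponents}\label{sec:three}
To prove Theorem~\ref{thm:three}, we need a way to recover a repetition from a linear relation. Fix $k$, and write $\s_k=s_1s_2\dotsm$. A \emph{step} is a triple $(\gamma,i,j)$ with $\gamma\in\Z^d$, $i$ a letter, and $0\le j<\ell_{k,i}$. Its \emph{height} is $\langle\gamma,\ell_k\rangle+j$, and its \emph{digit} is the $(j+1)$th letter of $\varphi\tau_k(i)$. For $\gamma\in\Z^d$, let the \emph{path} $\Gamma_\gamma$ consist of the steps
\[
 (\gamma+[s_1\dotsm s_{n-1}],\,s_n,\,j),\qquad n\ge1,\quad 0\le j<\ell_{k,s_n}.
\]
It has one step at each height from $\langle\gamma,\ell_k\rangle$ on, and its digits spell $\varphi\tau_k(\s_k)$. For a nonempty finite interval $J\subset\Z$, a \emph{$J$-segment} is the part with heights in $J$ of a path starting at height at most $\min J$.

\begin{lemma}\label{lem:segments}
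The indicator functions of distinct $J$-segments are linearly independent.
\end{lemma}
\begin{proof}
We use induction on $|J|$, the case $|J|=1$ being clear. Form a bipartite graph whose edges are the $J$-segments, each joining its restriction to $J\setminus\{\max J\}$ with its restriction to $J\setminus\{\min J\}$. By induction, the coefficients of a linear relation sum to zero at every vertex. It suffices to show that the graph is a forest, since we can then remove leaves one at a time.

The edges of a connected component differ only in their first and last steps. If the first two steps of one of them belong to the same letter occurrence, then all of them have the same first step, and the component is a star. The same holds at the other end. Otherwise the common middle part runs between two lattice points and corresponds to a possibly empty factor $w$ of $\s_k$. The component then embeds in the tree of (E3).
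\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:sqrt}, we may assume that the partial quotients are bounded. By \eqref{eq:lower} and Proposition~\ref{prp:lift}, it suffices to show that $\dio(\x)\ge\lambda$ for every formal exponent $\lambda>3$. Take $\eps,Q,R,k,N$ as in Definition~\ref{def:formal}. Since $F_k$ is linear in $p$, we have
\[
 Q^3\frac{\partial^2}{\partial p_i\partial p_j}\Bigl(\frac RQ\Bigr)
 =Q^3\frac{\partial^2}{\partial p_i\partial p_j}\Bigl(\frac{R-QF_k}Q\Bigr).
\]
The left side has weights at most $3N$, and the right side has weights at least $\lambda N$. Both therefore vanish. So $R/Q$ is a polynomial in $p$ over $\Q(z)$, and coprimality implies that $Q=\sum q_\gamma z^\gamma$ does not involve $p$.

The series $QF_k$ has no weights in $(N,\lambda N)$. This means that the combination $\sum q_\gamma\Gamma_\gamma$ of indicator functions vanishes on all steps with heights in
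\[
 J=\{\lceil N\rceil+L_k,\ldots,\lfloor\lambda N\rfloor-1\}.
\]
By Lemma~\ref{lem:segments}, two distinct exponents $\gamma,\gamma'$ of $Q$ give the same $J$-segment. Their weights differ, since otherwise the steps of the two paths at each height would differ by $\gamma-\gamma'$. Hence some word of length $|J|$ occurs in $\x$ after two different prefixes of length at most $N+2L_k+1\le(1+\eps)N+1$. Letting $k\to\infty$, we obtain $\dio(\x)\ge1+(\lambda-1-\eps)/(1+\eps)$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
We need to show that $\dio(\x)\ge3$. This follows from Lemma~\ref{lem:sqrt} in case (i), and from \eqref{eq:power} with $a=2$ in case (ii).

For (iii), we may assume that the partial quotients are bounded. For infinitely many $k$, the letter $y_k$ occurs among $y_{k+1},\ldots,y_{k+d}$. It then occurs in $\s_k$ with gaps at most $2^d$. By (E1), \eqref{eq:power}, and Lemma~\ref{lem:lengths}, the word $\varphi(u_k\tau_k(y_k))=\varphi(u_{k-1}\tau_{k-1}(y_k)^2)$ has period $\ell_k^-$ and length at least $3\ell_k^--O(1)$, and it occurs with gaps $O(\ell_k^-)$.

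Fix $\eps>0$. By invariance, the set of words in which this factor starts within the first $\eps\ell_k^-$ positions has measure bounded away from zero. The words lying in infinitely many of these sets form a set of positive measure and satisfy $\dio\ge(3+\eps)/(1+\eps)$. The Diophantine exponent is shift-invariant, so this inequality holds almost everywhere. Let $\eps\to0$.
\end{proof}

\section{Irrationality Exponents of $d$-bonacci Numbers}\label{sec:bonacci}
\begin{theorem}\label{thm:bonacci}
Let $d\ge3$, and let $\x=W\varphi(\f_d)$ be quasi-episturmian. Then $\mu(\xi_{\x,b})=\dio(\x)=1+1/(\zeta_d-1)$.
\end{theorem}

Write $\zeta=\zeta_d$. The word $\f_d$ is fixed by the primitive morphism $\psi$ with $\psi(i)=1(i+1)$ for $i<d$ and $\psi(d)=1$. The vectors $e_j=[\psi^j(1)]$ satisfy
\begin{equation}\label{eq:recurrence}
 e_{j+d}=e_{j+d-1}+\dotsb+e_j,\qquad e_{j+d+1}=2e_{j+d}-e_j,
\end{equation}
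and any $d$ consecutive ones form a basis of $\Z^d$. In this section, we give $z^{e_j}$ the weight $\zeta^j$.

The word $u_{j+1}=\psi^j(1)u_j$ begins and ends with $u_j$, and $|\psi^j(1)|\le|u_j|+1$. By induction, the vectors $[w]$ of the prefixes $w$ of $u_{j+1}$ are exactly the subset sums of $e_0,\ldots,e_j$. Moreover, $u_{j+1}$ is the longest prefix of $\f_d$ with period $|\psi^j(1)|$, because the prefixes $u_j$ and $u_{j+1}$ are followed by different letters. Let $V=\sum z^{[w]}$, where $w$ runs over all prefixes of $\f_d$.

\begin{definition}
An interval $(N,N')$ with $0<N<N'$ is a \emph{gap} of a series $G$ if there are a nonzero $Q\in\Q[z^{\pm1}]$ and a real $\nu$ such that $Q$ has weights in $\nu+[0,N]$ and $QG$ has no weights in $\nu+(N,N+N')$.
\end{definition}

When working with one $Q$, we measure weights from $\nu$ and so take $\nu=0$. Three properties are immediate.
\begin{enumerate}
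\item[(G1)] An open subinterval of a gap is a gap.
\item[(G2)] For a linear form $f$ on $\mathbb R^d$, let $\mathrm{in}_f(G)$ be the sum of the terms of a Laurent polynomial $G$ whose exponents minimize $f$. As $\mathrm{in}_f$ is multiplicative, a gap of $G$ is a gap of $\mathrm{in}_f(G)$.
\item[(G3)] A gap of a monomial does not contain its weight.
\end{enumerate}

\begin{proposition}\label{prp:gaps}
The gaps $(N,N')$ of $V$ satisfy $N'/N\le1/(\zeta-1)+o(1)$ as $N\to\infty$.
\end{proposition}

For the proof, fix a large $k$ and multiply all weights by $\zeta^{d-k}$. Put
\[
 h=\zeta^d,\qquad\theta=1/h=2-\zeta<1/6,\qquad c=\sum_{j\ge d}\zeta^{-j}=\theta+\frac{\theta}{1-\theta}<1.
\]
The monomials $Y=z^{e_{k-d}}$, $X=z^{e_k}$, and $X^2/Y=z^{e_{k+1}}$ now have weights $1$, $h$, and $2h-1$. By \eqref{eq:recurrence}, the vectors $e_{k-d}$ and $e_k$ are part of a basis of $\Z^d$. Property (G3) alone is not sharp enough, and we need the following lemma about a two-dimensional face.

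\begin{lemma}\label{lem:face}
Let $2\le r\le h-4$, and let $D\in\Q[z^{\pm1}]$ be nonzero with weights in $[0,c]$. Let $G=z^\gamma(1+X)(1+X^2/Y)(1+Y)D$, where $z^\gamma$ has weight $r$. No gap of $G$ of length greater than $1+c$ contains $[h+r,h+r+c]$.
\end{lemma}
\begin{proof}
Otherwise (G1) gives a gap $(h+r-\alpha,h+r+\alpha')$ with $\alpha>0$, $\alpha'>c$, and $1+c<\alpha+\alpha'\le2$. Let $Q$ be a corresponding polynomial, and put $U=Q(1+Y)D$ and $Z=(1+X)(1+X^2/Y)$. The weights of $U$ lie in $[0,h+r-\alpha+1+c]$. Moreover $UZ=R+S$, where $R$ has weights at most $h-\alpha$ and $S$ has weights at least $s=2h+r+\alpha'-\alpha$. Note that $2h\le s\le3h-2$.

Expanding gives $(1-X)Z=1+E_1$ and $(1-X/Y)Z=1+X-X/Y+E_2$, where $E_1$ and $E_2$ have weights at least $2h-1$ and $3h-2$ respectively. Define
\begin{align*}
 D_1&=U-(1-X)R=(1-X)S-UE_1,\\
 D_2&=(1+X-X/Y)U-(1-X/Y)R=(1-X/Y)S-UE_2.
\end{align*}
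The two expressions on each line confine the weights of $D_1$ to $[2h-1,2h-\alpha]$ and those of $D_2$ to $[s,s+1+c-\alpha']$. The numbers $1-\alpha$ and $1+c-\alpha'$ are less than $1$, and so is their sum. We also have
\begin{equation}\label{eq:face}
 (1-X)D_2-(1-X/Y)D_1=UX^2(1/Y-1).
\end{equation}

Setting $Y=1$ shows that $D_1\equiv D_2\pmod{1-Y}$. No two monomials of the same $D_i$ differ by a power of $Y$. So the terms of $D_2$ are those of $D_1$, each multiplied by a power of $Y$. The exponents of these powers lie in an interval of length less than $1$, whence $D_2=Y^aD_1$ for a single integer $a$. Since $U\ne0$, we have $D_1\ne0$.

Now set $Y=-1$ in \eqref{eq:face}. The right side vanishes, and the left side becomes $D_1$ times $(-1)^a(1-X)-(1+X)$, which is $-2X$ or $-2$. Hence $1+Y$ divides $D_1$. This is impossible because the weights of $D_1$ lie in an interval of length less than $1$.
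\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gaps}]
Choose $k$ so that $h<N'\le2h-1$ after rescaling. Write $(1-X)V=R_0+S_0$, where $R_0$ is the sum of the first $|\psi^k(1)|$ terms of $V$. Let $h+h'$ be the least weight of $S_0$. The description of the longest periodic prefix gives $h'=h/(1-\theta)+o(1)$. Recall that $1-\theta=\zeta-1$.

\textbf{Case A.} Suppose that $N<h'$. Write $QV=R+S$, where $Q,R$ have weights in $[0,N]$ and $S$ has weights at least $N+N'$. In the identity
\[
 QR_0-(1-X)R=(1-X)S-QS_0,
\]
the left side has weights at most $N+h$ and the right side has greater weights. So both vanish. The irreducible polynomial $1-X$ does not divide $R_0$, whose coefficients are positive. Thus $Q=E(1-X)$ and $S=ES_0$, where $E$ has weights in $[0,N-h]$. It follows that $N\ge h$ and $N'\le h'$, as required.

\textbf{Case B.} Suppose that $N\ge h'$. Increasing $N$ by $o(1)$, we may assume that $N\ge h/(1-\theta)$. We prove that $N'\le N/(1-\theta)$. As $1+c\le(1-\theta)^{-2}$, we may also assume that $N'-N>1+c$. Call a number $m$ \emph{excluded} if $[m,m+c]\not\subset(N,N')$. We produce a sufficiently dense list of excluded numbers.

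The weight of $z^{[u_{k+2}]}$ exceeds $2(2h-1)>N+N'$. So $(N,N')$ is a gap of the polynomial $V_0=\sum z^\gamma$, where $\gamma$ runs over the distinct subset sums of $e_0,\ldots,e_{k+1}$. For a linear form $f$, write $f_j=f(e_{k-j})$. We may choose $f_0,\ldots,f_{d-1}$ freely, and \eqref{eq:recurrence} gives
\[
 f_{-1}=f_0+\dotsb+f_{d-1},\qquad f_{d+j}=2f_j-f_{j-1}\quad(j\ge0).
\]
A subset sum minimizes $f$ exactly when it includes every $e_{k-j}$ with $f_j<0$ and none with $f_j>0$. The vector $e_{k-j}$ has weight $\zeta^{d-j}$, and those with $j\ge2d$ have total weight less than $c$.

Let $I$ be a nonempty proper subset of $\{1,\ldots,d-1\}$. Take $f_0=0$, $f_j=|I|-(d-1)$ for $j\in I$, and $f_j=|I|$ for the other $j\in\{1,\ldots,d-1\}$. Then $f_{-1}=f_0=f_d=0$, and $f_{d+j}$ has the sign of $f_j$ for $1\le j<d$. Hence
\[
 \mathrm{in}_f(V_0)=z^\gamma(1+X)(1+X^2/Y)(1+Y)D,
\]
where $D\ne0$ has weights in $[0,c]$ and $z^\gamma$ has weight $r=(1+\theta)\sum_{j\in I}\zeta^{d-j}$. No term is counted twice here, since the eight weights arising from the three binomials differ pairwise by at least $1>c$.

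Take a further initial form with respect to a generic linear form that is negative on $e_k$ and positive on $e_{k+1}$, hence negative on $e_{k-d}$. The result is $z^\gamma XY$ times a monomial of $D$. By (G2) and (G3), the number $h+r+1$ is excluded. By Lemma~\ref{lem:face}, so is $h+r$ when $2\le r\le h-4$.

The values $r$ are ordered like the binary numbers $\sum_{j\in I}2^{-j}$, because $0<\zeta^i-\zeta^{i-1}-\dotsb-\zeta\le\zeta$ for $1\le i<d$. Omit the largest value, and list the others as $r_1<\dotsb<r_n$. Then
\begin{gather*}
 r_1=(1+\theta)\zeta=2+\theta-\theta^2,\qquad r_{i+1}-r_i\le2+\theta-\theta^2,\\
 r_n=(1+\theta)(h-1-\zeta^2)=h-4-\theta+3\theta^2-\theta^3.
\end{gather*}
In particular, all $r_i$ lie in $[2,h-4]$.

Next take $f_j=-3^{-j}$ for $0\le j\le d-2$ and $f_{d-1}=2$. Then $f_{-1}>0$, $f_d<0$, and $f_{d+j}>0$ for $1\le j<d$. After a small generic perturbation, (G2) and (G3) show that the number $\zeta^d+\dotsb+\zeta^2+1=2h-2+\theta$ is excluded. The number $2h-1$ is excluded because $N'\le2h-1$. Thus every term but the first of the list
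\[
 \frac h{1-\theta},\quad h+r_1,\quad h+r_1+1,\quad\ldots,\quad h+r_n,\quad h+r_n+1,\quad 2h-2+\theta,\quad 2h-1
\]
is excluded.

Consecutive terms $m,m'$ satisfy $m'-m+c\le\theta m/(1-\theta)$. For the first pair, this reads $1+2\theta-\theta^2\le(1-\theta)^{-2}$. For every other pair, either $m\ge h+2$ and $m'-m\le1$, or $m\ge h+3$ and $m'-m\le1+2\theta$. In both cases the inequality follows from $c\le2\theta/(1-\theta)$. Let $m'$ be the first term exceeding $N$, and let $m$ be its predecessor. Then $N'\le m'+c\le m/(1-\theta)\le N/(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bonacci}]
The prefixes $W\varphi(u_{j+1})$ show that $\dio(\x)\ge\zeta/(\zeta-1)=1+1/(\zeta-1)$. By \eqref{eq:lower} and Proposition~\ref{prp:lift}, it remains to show that no formal exponent $\lambda$ exceeds this number.

Take $\eps,Q,R$ as in Definition~\ref{def:formal}. Restrict $k$ to a suitable residue class modulo $d$ and rename the letters cyclically. Then $F_k$ is the series $F$ of $\f_d$, and $\ell_{k,i}=|\varphi\psi^k(i)|$. By the Perron--Frobenius theorem, $\ell_k/\ell_{k,1}$ converges to the vector giving $z^{e_j}$ the weight $\zeta^j$. Passing to the limit, we find $N\ge1/\eps$ such that $Q$ has weights in $[0,N]$ and $QF$ has none in $(N,\lambda N)$. (If the normalized values of $N$ are unbounded, then $QF=R$ and any large $N$ will do.)

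Expand $Q$ in the variables $p_i-1$, and let $Q'(z)\ne0$ be the coefficient of a monomial of least total degree. The coefficient of the same monomial in $QF$ is $Q'V$. Hence $(N,(\lambda-1)N)$ is a gap of $V$. Letting $\eps\to0$ and applying Proposition~\ref{prp:gaps}, we get $\lambda-1\le1/(\zeta-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The case of two letters is known \cite{AD,BK}. If $\limsup a_k\ge2$, apply Corollary~\ref{cor:equal}. Otherwise the regular directive word ends with $(12\dotsm d)^\omega$, up to renaming the letters. By (E2), we have $\x=W\varphi(\f_d)$, and Theorem~\ref{thm:bonacci} applies.
\end{proof}

\section{Open Problems}
Theorem~\ref{thm:hankel} covers all episturmian words, but we have not evaluated its right side for every word with $\dio(\x)<3$. In particular, the question of equality in \eqref{eq:lower} for all regular words with $\limsup a_k\ge3$ remains open when $\limsup a_k\le7$.

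\begin{question}
Is $\mu(\xi_{\x,b})=\max\{2,\dio(\x)\}$ for every episturmian word $\x$?
\end{question}

Peltom\"aki asked whether $\mu(\xi_{\x,b})>2$ for all episturmian words. We do not settle this. Theorem~\ref{thm:standard} shows that $2$ cannot be replaced by a larger constant independent of the alphabet, and Theorem~\ref{thm:hankel} reduces the question to the following problem about integer determinants.

\begin{problem}
Decide whether there is an episturmian word for which the orders $n_j$ of the nonzero Hankel determinants satisfy $n_{j+1}/n_j\to1$.
\end{problem}

\end{document}
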